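\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textsf{#1.}\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Iterated classical Banach spaces]{Factorisation in iterated classical Banach spaces: two layers are primary, three need not be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated classical Banach spaces are built from the scalars by repeatedly passing from $X$ to $\ell^p(X)$, $L^p(X)$ or $C(K,X)$, where $1\le p<\infty$ and $K$ is an infinite compact metric space. We complete the proof that all such spaces with two layers are primary by settling the cases $C(K,\ell^p)$, $C(K,L^p)$ and $L^p(C(K))$. In particular, $C([0,1],L^p)$ and $L^p(C[0,1])$ are primary, and their operator algebras have unique maximal ideals.

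With three layers the statement is false: for $p\ne q$, the space $C([0,\omega^\omega],\ell^p(\ell^q))$ is not primary. We determine all $K$ for which $C(K,\ell^p(\ell^q))$ is primary, and prove general criteria, requiring no basis, that carry the primary factorisation property from $X$ to $C([0,1],X)$ and $L^1(X)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Banach space $Z$ is \emph{primary} if in every decomposition $Z=V\oplus W$ one of the summands is isomorphic to $Z$. The separable classical spaces all have this property. For $\ell^p$ and $c_0$ this is due to Pe{\l}czy\'nski \cite{Pe}, and for $L^p$ to Enflo and Maurey (\cite{Ma}; see also \cite{AEO}). For the spaces $C(K)$ it is due to Lindenstrauss and Pe{\l}czy\'nski \cite{LP}, Alspach and Benyamini \cite{AB}, and Billard \cite{Bi}.

Since the 1970s much work has gone into the vector-valued versions of these theorems. By an \emph{iterated classical space with $n$ layers} we mean a space obtained from the scalar field by $n$ operations of the form
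\[
 X\mapsto\ell^p(X),\qquad X\mapsto L^p(X),\qquad X\mapsto C(K,X),
\]
where $1\le p<\infty$ and $K$ is an infinite compact metric space. The following spaces with two layers are known to be primary:
\begin{itemize}
\item $C(K,C(L))=C(K\times L)$, by the scalar theorems;
\item $\ell^p(\ell^q)$, $\ell^p(c_0)$ and $c_0(\ell^q)$ (Casazza, Kottman and Lin \cite{CKL}, Samuel \cite{Sa});
\item $\ell^p(L^q)$, $L^p(\ell^q)$ and $L^p(c_0)$, as well as $c_0(L^q)$ and $L^p(L^q)$ for $p,q>1$ (Capon \cite{Ca1,Ca2,Ca3,Ca4});
\item $L^1(L^q)$ (Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS});
\item $L^p(L^1)$ (A.~and P.~Acuaviva \cite{AA});
\item $\ell^p(C(K))$ and $c_0(L^1)$ (Acuaviva \cite{Ac1,Ac2}).
\end{itemize}
A wider catalogue is given by Acuaviva and Kania \cite{AK}. Missing from the list are $C(K,\ell^p)$, $C(K,L^p)$ and $L^p(C(K))$ when $C(K)$ is not isomorphic to $c_0$, that is, when the derived set $K^{(\omega)}$ is non-empty.

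Primarity is closely tied to the ideal structure of the algebra $\B(Z)$ of operators on $Z$. Following Dosev and Johnson \cite{DJ}, put
\[
 \mathscr M_Z=\{T\in\B(Z)\colon I_Z\ne ATB\text{ for all }A,B\in\B(Z)\}.
\]
The space $Z$ has the \emph{primary factorisation property} (PFP) if $T$ and $I_Z-T$ never both belong to $\mathscr M_Z$. This holds exactly when $\mathscr M_Z$ is the unique maximal ideal of $\B(Z)$. The spaces $\ell^p$, $L^p$, $\ell^p(\ell^q)$ and the infinite-dimensional separable spaces $C(K)$ have the PFP; see \cite[Section~2]{AK} for these facts. If $Z$ has the PFP and is isomorphic to $\ell^p(Z)$ or to $c_0(Z)$, then $Z$ is primary by Pe{\l}czy\'nski's decomposition method. Every iterated classical space satisfies the latter condition.

Our starting point is the paper \cite{KL} of Kania and Lechner, who gave a general criterion for $\mathscr M_Z$ to be an ideal and applied it to the stopping-time spaces, which are unconditional, tree-indexed analogues of $L^1$ and $C[0,1]$. Here we return to the spaces of continuous functions themselves.

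\begin{mainth}\label{th:A}
Let $K$ be a compact metric space with $K^{(\omega)}\ne\varnothing$, let $1\le p<\infty$, and let $Z$ be one of the spaces
\[
 C(K,\ell^p),\qquad C(K,L^p),\qquad L^p(C(K)).
\]
Then $\mathscr M_Z$ is the unique maximal ideal of $\B(Z)$, and $Z$ is primary. Consequently, every iterated classical space with two layers is primary.
\end{mainth}

\begin{proof}
For the first two spaces use Theorem~\ref{thm:CK} if $K$ is countable, and Theorem~\ref{th:C}(i) with Milutin's theorem otherwise. For the third, use Theorem~\ref{thm:LC} and Corollary~\ref{cor:LC} if $p>1$. If $p=1$, use Theorem~\ref{th:C}(ii), as $\ell^1$ is not complemented in $C(K)$. The list above supplies the other spaces with two layers.
\end{proof}

One might now expect all iterated classical spaces to be primary. This fails as soon as a third layer is added. We know of no earlier example of a non-primary iterated classical space.

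\begin{mainth}\label{th:B}
Let $1\le p,q<\infty$, $p\ne q$, and let $K$ be an infinite compact metric space. The space $Z=C(K,\ell^p(\ell^q))$ fails to be primary if and only if $K$ is countable and $K^{(\omega)}\neq\varnothing$. In that case $\B(Z)$ has at least two maximal ideals.
\end{mainth}

\begin{proof}
The negative assertions are Theorem~\ref{thm:neg}. For uncountable $K$ apply Theorem~\ref{th:C}(i). If $K^{(\omega)}=\varnothing$, then $Z\cong c_0(\ell^p(\ell^q))$. By \cite[Theorem~1.2]{Ac2}, $c_0(X)$ is primary whenever $X$ has finite cotype and the PFP with a uniform bound on the norms of the factors. This applies to $X=\ell^p(\ell^q)$ (\cite{Sa}, \cite[Section~2]{AK}).
\end{proof}

The decomposition behind Theorem~\ref{th:B} is given by an explicit band projection. Countability is essential for it, as the following general criteria show.

\begin{mainth}\label{th:C}
Let $X$ be a separable Banach space with the PFP.
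\begin{enumerate}[\upshape(i)]
\item If $X$ contains no copy of $c_0$, then $C([0,1],X)$ has the PFP and is primary.
\item If $X$ contains no complemented copy of $\ell^1$, then $L^1(X)$ has the PFP and is primary.
\end{enumerate}
\end{mainth}

Theorem~\ref{th:C} is proved in Section~\ref{sec:transfer}. Part (ii) contains the main theorem of \cite{LMMS}. Together with \cite{KL}, the criteria also show that $C([0,1],H^1)$ is primary, and that so are $L^1(L^p(L^q))$ and $L^1(S^p)$ for $1<p,q<\infty$, where $S^p$ is the stopping-time space.

\section{Preliminaries}

All Banach spaces are real. An operator $S$ on $W$ is a \emph{compression} of an operator $T$ on $Z$ if $S=QTB$ for some contractions $B\colon W\to Z$ and $Q\colon Z\to W$ with $QB=I_W$. Then $I_W-S$ is a compression of $I_Z-T$. We say that $I_V$ factors through $S$ \emph{with constant $C$} if $I_V=ASB$ with $\|A\|\|B\|\le C$. In that case $I_V$ factors through every operator at distance less than $1/C$ from $S$.

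Let $U$ be a compact open set in a zero-dimensional metric space and let $L\subset U$ be closed and non-empty. To \emph{compress from $U$ to $L$} means to use the following maps on continuous functions: $B$ composes a function on $L$ with a retraction of $U$ onto $L$ and extends it by zero, while $Q$ restricts to $L$.

\subsection{Countable compact spaces}
The \emph{height} $\hgt L$ of a non-empty countable compact space $L$ is the largest ordinal $\xi$ with $L^{(\xi)}\ne\varnothing$. Throughout, $\zeta$ denotes an ordinal $\omega^\alpha$ with $1\le\alpha<\omega_1$, so that $\beta\cdot N<\zeta$ for $\beta<\zeta$ and $N\in\mathbb N$. We use the following facts; for the first three see \cite{Ro}.
\begin{enumerate}[({K}1)]
\item $(L_1\cup L_2)^{(\xi)}=L_1^{(\xi)}\cup L_2^{(\xi)}$ for closed sets $L_1,L_2$.
\item (Mazurkiewicz--Sierpi\'nski.) Let $\xi\ge1$. If $L^{(\xi)}$ is a singleton, then $L$ is homeomorphic to $[0,\omega^\xi]$. Every neighbourhood of a point of $L^{(\xi)}$ contains a copy of $[0,\omega^\xi]$.
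\item (Milutin; Bessaga--Pe{\l}czy\'nski.) If $K$ is an uncountable compact metric space, then $C(K)\cong C[0,1]$. If $K$ is countable and of infinite height, then $C(K)\cong C[0,\omega^\zeta]$ for some $\zeta$. Moreover, $C[0,\omega^\zeta]\cong(\bigoplus_n C(L_n))_{c_0}$ whenever $\sup_n\hgt L_n=\zeta$.
\item (Baumgartner--Weiss; \cite{Ba}, \cite[Corollary~3.5]{CH}.) If $\hgt L\ge\omega^\gamma$ and $L$ is partitioned into finitely many sets, then one of them is infinite and contains compact sets of all heights less than $\omega^\gamma$.
\end{enumerate}
An isomorphism $C(K)\cong C(L)$ induces isomorphisms $C(K,X)\cong C(L,X)$ and $L^p(C(K))\cong L^p(C(L))$.

A \emph{tree} will be a countable partially ordered set $K$ with a least element $o$ and no infinite chains, in which the predecessors of each node form a chain. The \emph{cone} of $t$ is $[t]=\{s\colon s\succeq t\}$, and we put $u_t=\one_{[t]}$. The cones and their complements generate a compact metrisable topology. The \emph{basic neighbourhoods} of $t$ arise by deleting from $[t]$ the cones of finitely many immediate successors of $t$. For each countable $\xi$ there is a \emph{$\xi$-tree}, that is, a tree with $K^{(\xi)}=\{o\}$. We write $C_0(K)$ and $C_0(K,X)$ for the spaces of continuous functions vanishing at $o$. For a $\zeta$-tree we have $C_0(K)\cong C[0,\omega^\zeta]$. Tree bases for such spaces go back to Bourgain \cite{Bo1}.

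In a $\zeta$-tree every compact set avoiding $o$ has height less than $\zeta$. By (K1), the compact sets given by (K4) may therefore be placed in the cones of distinct immediate successors of $o$. This gives:
\begin{enumerate}[({K}1)]\setcounter{enumi}{4}
\item For every finite partition of a $\zeta$-tree there is a closed set $L$ with $o\in L^{(\zeta)}$ such that $L\setminus\{o\}$ lies in one class.
\end{enumerate}

\subsection{The Haar system}
We realise $L^p$ on $\Delta=\{-1,1\}^{\mathbb N}$ with its Haar measure $|\cdot|$. Let $\mathcal F_k$ be the algebra generated by the first $k$ coordinates. Its atoms are the \emph{cylinders of level $k$}, and for such a cylinder $h_I(x)=\one_I(x)x_{k+1}$. The Haar system consists of these functions and the constant $\one$. A \emph{step function} is a function that is $\mathcal F_k$-measurable for some $k$.

A \emph{sign of level $k$} is a function $\theta=\sum_{|I|=2^{-k}}\pm h_I$. As in \cite{KL,LMMS}, we shall choose the coefficients uniformly at random. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for $S\in\B(L^p)$ put
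\[
 b_k(S)=\sum_{|I|=2^{-k}}\frac{\langle Sh_I,h_I\rangle}{|I|}\one_I,
 \qquad b(S)=\text{weak*-}\lim_{k\to\mathcal U}b_k(S).
\]
Then $b\colon\B(L^p)\to L^\infty$ is a linear contraction sending the identity to $\one$.

\begin{lem}\label{lem:signs}
Let $1<p<\infty$ and let $\theta$ be a random sign of level $k$. For $\varphi\in L^p$, $S\in\B(L^p)$ and $D,D'\in\mathcal F_k$ we have
\begin{gather*}
 \E|\langle\varphi,\theta\rangle|\le2^{-k/(2p')}\|\varphi\|_p,\\
 \E\Bigl|\langle S(\one_D\theta),\one_{D'}\theta\rangle-\int_{D\cap D'}b_k(S)\Bigr|\le2^{1-k/(2p)}\|S\|.
\end{gather*}
\end{lem}

\begin{proof}
The first variable has second moment $\sum_I\langle\varphi,h_I\rangle^2\le2^{-k/p'}\|\varphi\|_p\|\varphi\|_1$. The other has second moment at most $2\sum_{I,J}a_{IJ}^2$, where $a_{IJ}=\langle Sh_I,h_J\rangle$. Now use $|a_{IJ}|\le2^{-k}\|S\|$ and $\sum_J|a_{IJ}|\le2^{-k/p}\|S\|$.
\end{proof}

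\section{A non-primary space with three layers}

\begin{thm}\label{thm:neg}
Let $K$ be a countable compact space of infinite height, and let $1\le p,q<\infty$, $p\ne q$. Then $Z=C(K,\ell^p(\ell^q))$ has a decomposition $Z=Z_0\oplus Z_1$ such that, for every $m\in\mathbb N$,
\begin{enumerate}[\upshape(i)]
\item $Z_0^m$ contains no copy of $\ell^p$;
\item $Z_1^m$ contains no complemented copy of $C(K,\ell^q)$.
\end{enumerate}
Hence $Z$ is not primary, and $\B(Z)$ has at least two maximal ideals.
\end{thm}

We need a standard gliding-hump lemma. For an operator $U$ into $C(K,X)$, write $U_sy=(Uy)(s)$.

\begin{lem}\label{lem:ss}
Let $K$ be countable and compact, $1\le r<\infty$, and let $U\colon\ell^r\to C(K,X)$ be an operator. If every $U_s$ is strictly singular, then so is $U$.
\end{lem}

\begin{proof}
We use induction on $\xi=\hgt K$, the case $\xi=0$ being clear. Splitting $K$ into finitely many clopen sets, we may assume that $K^{(\xi)}=\{o\}$. Suppose that $\|Uy\|\ge\|y\|$ on an infinite-dimensional subspace $Y$. For each clopen neighbourhood $N$ of $o$, the operator $U$ followed by restriction to $(K\setminus N)\cup\{o\}$ is strictly singular. We may thus choose clopen neighbourhoods $N_1\supset N_2\supset\cdots$ of $o$ and unit vectors $y_n\in Y$ with $\|U_sy_n\|<2^{-n}$ for $s\notin N_n\setminus N_{n+1}$. All finite sums $\sum\pm y_n$ then have norm at most $\|U\|+1$, which contradicts the finite cotype of $\ell^r$.
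\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By (K3) we may assume that $K$ is a tree. Let $V_1,V_2,\dots$ list its cones. We use only two of their properties: each point lies in finitely many of the clopen sets $V_i$, and the sets $F_J=K\setminus\bigcup_{i\ge J}V_i$ are finite.

View the elements of $X=\ell^p(\ell^q)$ as matrices $(x_{jk})$ whose rows lie in $\ell^q$, and define
\begin{equation}\label{eq:P}
 (Pf)(s)_{jk}=\one_{V_j\cup V_{j+1}\cup\dots\cup V_{j+k}}(s)\,f(s)_{jk}\qquad(f\in Z).
\end{equation}
Functions with finitely many non-zero entries are dense in $Z$, so $P$ and $I_Z-P$ are contractive projections on $Z$. Put $Z_0=PZ$ and $Z_1=\ker P$. We treat $m=1$; for general $m$, replace $K$ and $V_i$ in the target space by their products with $\{1,\dots,m\}$.

\step{Step 1: proof of (i)}
If $f\in Z_0$, then the rows of $f(s)$ with $j>\max\{i\colon s\in V_i\}$ vanish. Thus evaluation at $s$ maps $Z_0$ into a space isomorphic to $\ell^q$. By Lemma~\ref{lem:ss}, every operator from $\ell^p$ to $Z_0$ is strictly singular.

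\step{Step 2: the first rows of $Z_1$}
Let $R_J$ be the projection of $Z$ onto the first $J$ rows. If $s\notin F_J$, then $s\in V_i$ for some $i\ge J$, and $f(s)_{jk}=0$ for $f\in Z_1$, $j\le J$, $k\ge i$. Hence evaluation at $s$ has finite rank on $R_JZ_1$.

It follows that an operator $U\colon\ell^q\to R_JZ_1$ with $\|U_s\|\le\eps$ for $s\in F_J$ is within $\eps$ of a strictly singular one. Indeed, take disjoint clopen neighbourhoods $N_s$ of the points of $F_J$, and subtract from $U$ the operator
\[
 y\mapsto(I_Z-P)\sum_{s\in F_J}\one_{N_s}\otimes U_sy .
\]
All evaluations of the difference have finite rank, so Lemma~\ref{lem:ss} applies.

\step{Step 3: vectors in disjoint rows}
Suppose that (ii) fails. Then there are $A\colon C(K,\ell^q)\to Z_1$ and $B\colon Z\to C(K,\ell^q)$, of norm at most $C\ge1$, such that $BA$ is the identity. Fix $n$. We choose clopen sets $K=N_0\supset N_1\supset\dots\supset N_n$ with $\hgt N_l\ge n-l$, unit vectors $y_l\in\ell^q$ with disjoint finite supports, and $w_l\in Z$ supported on disjoint finite sets of rows, such that
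\[
 \|A(\one_{N_l}\otimes y_l)-w_l\|\le\frac1{2Cn}\qquad(1\le l\le n).
\]
At step $l$, take $J$ beyond the rows already used. The set $N_{l-1}$ contains a sequence of disjoint clopen sets $N$ of height at least $n-l$. Since $X$ has finite cotype, for each $s$ the operators $y\mapsto A(\one_N\otimes y)(s)$ tend to zero in norm along this sequence. As $F_J$ is finite, Step~2 lets us choose $N_l$ and then $y_l$ so that $R_JA(\one_{N_l}\otimes y_l)$ is as small as we please. Deleting the first $J$ rows and all sufficiently late rows of $A(\one_{N_l}\otimes y_l)$ gives $w_l$.

The vectors $\one_{N_l}\otimes y_l$ are isometrically equivalent to the basis of $\ell^q_n$. Therefore, for non-empty $G\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:rows}
 \frac{|G|^{1/q}}{2C}\le\Bigl\|\sum_{l\in G}w_l\Bigr\|=\sup_{s}\Bigl(\sum_{l\in G}\|w_l(s)\|^p\Bigr)^{1/p}\le2C|G|^{1/q}.
\end{equation}

\step{Step 4: conclusion}
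If $p>q$, then \eqref{eq:rows} gives $n^{1/q}\le4C^2n^{1/p}$, which is false for large $n$.

Let $p<q$ and put $G_s=\{l\colon\|w_l(s)\|>1/(4C)\}$. By \eqref{eq:rows}, $|G_s|^{1/p-1/q}\le8C^2$, so $|G_s|\le C_1$ with $C_1$ independent of $s$ and $n$. Take $t\in N_n$ and norming functionals $y_l^*$ with the same supports as the $y_l$, and set
\[
 z_l^*=B^*(\delta_t\otimes y_l^*)\in Z^*=\ell^1(K,X^*).
\]
Then $\|z_l^*\|\le C$ and
\[
 \frac12\le\langle w_l,z_l^*\rangle\le\frac14+2C\sum_{s\colon l\in G_s}\|z_l^*(s)\|.
\]
Summing over $l$ and averaging over signs, we obtain
\[
 \frac n{8C}\le C_1\sum_s\max_l\|z_l^*(s)\|\le C_1\,\E\Bigl\|\sum_l\pm z_l^*\Bigr\|\le C_1Cn^{1-1/q}.
\]
This too is false for large $n$, and (ii) follows.

Both $\ell^p$ and $C(K,\ell^q)$ are complemented in $Z$. Thus $Z$ is not isomorphic to a complemented subspace of any $Z_0^m$ or $Z_1^m$. In particular, $Z$ is not primary, and the ideals generated by $P$ and by $I_Z-P$ are proper. No maximal ideal contains both.
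\end{proof}

\section{Factorisation of the identity in $C(\Delta,X)$ and $L^1(X)$}\label{sec:transfer}

In this section $X$ is separable and closed balls of $\B(X)$ carry the strong operator topology. They are Polish spaces on which composition is continuous. We use the Jankov--von Neumann theorem \cite[18.1]{Ke}: a Borel subset of a product of Polish spaces has a universally measurable selection over its projection.

\begin{proof}[Proof of Theorem~\ref{th:C}]
(i) By (K3) it suffices to consider an operator $T$ on $C(\Delta,X)$. For a cylinder $U$ and $s\in U$ put
\[
 \nu(s,U)=\sup\{\|Tf(s)\|\colon\|f\|\le1,\ f\text{ vanishes off $U$ and near }s\}.
\]
This is lower semicontinuous in $s$, and is unchanged if `near $s$' is replaced by `at $s$'. Moreover, $\nu(s,U)\to0$ as $U$ shrinks to $s$. Otherwise there would be disjointly supported $f_l$ in the unit ball with $\inf_l\|Tf_l(s)\|>0$. The series $\sum_lTf_l(s)$ would then be weakly unconditionally Cauchy and divergent, so $X$ would contain $c_0$.

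Consequently, as $U$ shrinks to $s$, the operators $x\mapsto T(\one_U\otimes x)(s)$ converge in norm to an operator $M(s)$. The map $M$ is Borel, and
\begin{equation}\label{eq:local}
 \|Tf(s)-M(s)f(s)\|\le3\nu(s,U)\|f\|\qquad(f\text{ supported in }U,\ s\in U).
\end{equation}
Apply the PFP to each $M(s)$. After replacing $T$ by $I-T$ if necessary, we find $C$ such that the Borel set
\[
 \{(s,A,B)\colon\|A\|,\|B\|\le C,\ AM(s)B=I_X\}
\]
has uncountable projection on $\Delta$. For some cylinder $U$, this projection meets the closed set $\{s\in U\colon\nu(s,U)\le1/(4C^2)\}$ in an uncountable analytic set, which carries an atomless probability measure. By measurable selection and Lusin's theorem, it contains a Cantor set $L$ on which $A(s)$ and $B(s)$ can be chosen continuously. The identity of $C(L,X)$ therefore factors through multiplication by $M$ with constant $C^2$. By \eqref{eq:local}, it also factors through the compression of $T$ from $U$ to $L$.

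(ii) Let $T$ act on $L^1(X)$ and put $T_n=\sum_{|I|=2^{-n}}\one_IT\one_I$. Writing $J_m$ for the cylinder of level $m$ that contains $J$, we have
\[
 \sum_{m<n}\|(T_m-T_{m+1})f\|\le\sum_{|J|=2^{-n}}\sum_{m<n}\|\one_{J_m\setminus J_{m+1}}T\one_Jf\|\le\|T\|\|f\|.
\]
Hence $T_n$ converges strongly to an operator $M$ that commutes with multiplication by $L^\infty$. Since $X$ is separable, $Mf(x)=M(x)f(x)$ for a bounded Borel family $M(x)\in\B(X)$. Arguing as in (i), we may assume that on a set $D_0$ of positive measure $A(x)M(x)B(x)=I_X$, with measurable $A(x),B(x)$ of norm at most $C$.

Identify $L^1(X)^*$ with the bounded weak* measurable $X^*$-valued functions. Choose a countable $\mathbb Q$-linear subspace of $X^*$ whose unit ball norms $X$, and let $\Phi$ be the countable set of step functions with values in it. For almost every $x$, the map $\varphi\mapsto T^*\varphi(x)$ is $\mathbb Q$-linear on $\Phi$ and has norm at most $\|T\|$. By the Bessaga--Pe{\l}czy\'nski theorem, our hypothesis means that $X^*$ contains no $c_0$. As in (i), it follows that
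\[
 \sup\{\|T^*\varphi(x)\|\colon\varphi\in\Phi,\ \|\varphi\|_\infty\le1,\ \varphi\text{ vanishes off $U$ and at }x\}
\]
tends to zero as $U$ shrinks to $x$. Choose a cylinder $U$ and a set $D\subset D_0\cap U$ of positive measure on which this supremum is at most $\eps=1/(2C^2)$.

Then $\|\one_{U\setminus I}T\one_{D\cap I}\|\le\eps$ for all cylinders $I\subset U$. The norm of $L^1(X)$ is additive over disjoint sets, so $\|\one_D(T-T_n)\one_D\|\le\eps$ for large $n$. Thus $\|\one_D(T-M)\one_D\|\le\eps$, and the identity of $L^1(D,X)\cong L^1(X)$ factors through $T$.
\end{proof}

\section{Subtrees of full height}\label{sec:subtrees}

\subsection{Functions of small variation}
For a function $d$ from a subset $L$ of a tree to a normed space, put
\[
 \|d\|_L=\sup\Bigl\{\|d(s_0)\|+\sum_{i=1}^k\|d(s_i)-d(s_{i-1})\|\colon s_0\prec\dots\prec s_k\text{ in }L,\ k\ge0\Bigr\}.
\]
This quantity dominates the supremum norm. The next lemma reverses that inequality on a subset of the same height, with a constant independent of the dimension of the range.

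\begin{lem}\label{lem:var}
For every countable $\xi$ there is $m(\xi)$ with the following property. Let $L$ be closed in a tree, let $t\in L^{(\xi)}$, and let $d$ map $L$ into the unit ball of a finite-dimensional normed space. Then there is a closed set $G\subset L\cap[t]$ with $t\in G^{(\xi)}$ and $\|d\|_G\le m(\xi)$.
\end{lem}

\begin{proof}
We use induction, starting with $m(0)=1$.

Let $\xi=\omega^\gamma$, and take a non-decreasing sequence $\beta_n<\xi$ with $\sup(\beta_n+1)=\xi$. By (K4), each basic neighbourhood of $t$ contains a compact subset of $L\setminus\{t\}$, of height $\beta_n$, on which $d$ is within $1/m(\beta_n)$ of a vector $c_n$. By the inductive hypothesis, this set contains a closed set $G_n$ of height $\beta_n$ that lies in the cone of one of its points and satisfies $\|d-c_n\|_{G_n}\le1$. Choosing the neighbourhoods successively, we place the $G_n$ in the cones of distinct immediate successors of $t$. Then $G=\{t\}\cup\bigcup_nG_n$ works with $m(\xi)=4$.

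Otherwise $\xi=\beta+\omega^\gamma$ with $\beta,\omega^\gamma<\xi$. Choose a closed $G_0\subset L^{(\beta)}\cap[t]$ with $t\in G_0^{(\omega^\gamma)}$ and $\|d\|_{G_0}\le4$. For each maximal node $s$ of $G_0$, choose a closed $G_s\subset L\cap[s]$ with $s\in G_s^{(\beta)}$ and $\|d\|_{G_s}\le m(\beta)$. These cones $[s]$ are disjoint, so $G=G_0\cup\bigcup_sG_s$ is closed. The maximal nodes of $G_0$ belong to $G^{(\beta)}$ and accumulate at each non-isolated point of $G_0$. Thus $t\in G^{(\xi)}$, and $\|d\|_G\le5+m(\beta)$.
\end{proof}

\begin{lem}\label{lem:thin}
Given countable ordinals $\xi_0,\dots,\xi_n$, there is $m$ with the following property. Let $L$ be closed in a tree and let $t_i\in L^{(\xi_i)}$ be distinct. Let $d_{a,j}$ be real functions on $L$, where $a$ ranges over a finite probability space and $j$ over a finite set, and suppose that for some $\delta>0$
\[
 \sum_j\E_a|d_{a,j}(s)|\le\delta\qquad(s\in L).
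\]
Then there are $a$ and a closed set $G\subset L$ such that $t_i\in G^{(\xi_i)}$ for all $i$ and $\sum_j\|d_{a,j}\|_G\le m\delta$.
\end{lem}

\begin{proof}
Discard points of probability zero, and regard $d=(d_{a,j})$ as one function with values in the finite-dimensional space normed by $\sum_j\E_a|\cdot|$. Take disjoint basic neighbourhoods $N_i$ of the $t_i$. Lemma~\ref{lem:var} gives closed sets $F_i\subset L\cap N_i$ with $t_i\in F_i^{(\xi_i)}$ and $\|d\|_{F_i}\le m(\xi_i)\delta$.

For $s\in F_i$ let $v_{a,j}(s)$ be the norm $\|d_{a,j}\|_{\{t\in F_i\colon t\preceq s\}}$. It is attained on the full chain, so $\sum_j\E_av_{a,j}(s)\le m(\xi_i)\delta$. The sets
\[
 \{s\in F_i\colon v_{a,j}(s)\le v_{a,j}(s')+\delta'\text{ for all }a,j\}\qquad(s'\in F_i)
\]
are closed under taking predecessors in $F_i$, and hence are closed. For each $\delta'>0$ finitely many of them cover $F_i$, because $v$ has bounded range. Taking $\delta'$ small and using (K1), we find one of them, $G_i$, with $t_i\in G_i^{(\xi_i)}$ and
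\[
 \sum_j\E_a\|d_{a,j}\|_{G_i}\le(m(\xi_i)+1)\delta.
\]
Put $G=\bigcup_iG_i$. Every chain meets each $N_i$ in an interval, so $\|d_{a,j}\|_G\le2\sum_i\|d_{a,j}\|_{G_i}$. Finally, choose $a$ for which $\sum_j\|d_{a,j}\|_G$ does not exceed its mean.
\end{proof}

\subsection{Selecting a subtree and a Haar system}\label{sec:select}
We describe a procedure that will be used three times. Let $L_0$ be closed in a tree $K$, and let $t_0\in L_0^{(\xi_0)}$, $\xi_0\ge1$. Fix in advance ordinals $\xi_n$ and a map $n\mapsto n^-\in\{0,\dots,n-1\}$ $(n\ge1)$ as follows. If $\xi_i=0$, the set $\{n\colon n^-=i\}$ is empty. Otherwise it is infinite, and along it the ordinals $\xi_n+1$ are non-decreasing with supremum $\xi_i$.

Stage $n\ge1$ consists of two moves.
\begin{itemize}
\item We choose an \emph{admissible} node $t_n$: a point of $L_{n-1}^{(\xi_n)}$ that lies in the cone of an immediate successor of $t_{n^-}$, this cone containing none of $t_0,\dots,t_{n-1}$.
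\item We choose a sign $\theta_n$ of higher level than the earlier signs.
\end{itemize}
In either move we may shrink the current closed set, provided that each $t_i$ chosen so far stays in its $\xi_i$-th derived set. We call the resulting set $L_n$. Since $\xi_n<\xi_{n^-}$, there is always a sequence of admissible nodes with disjoint cones that converges to $t_{n^-}$.

The set $\widetilde K=\{t_0,t_1,\dots\}\subset\bigcap_nL_n$ is a $\xi_0$-tree in which $t_{n^-}$ is the immediate predecessor of $t_n$ and the cone of $t_n$ has height $\xi_n$. Each cone of $K$ meets $\widetilde K$ in a cone of $\widetilde K$ or not at all, so the tree topology of $\widetilde K$ is the one induced by $K$.

Write $u_i=u_{t_i}$ and $u_i^*=\delta_{t_i}-\delta_{t_{i^-}}$ for $i\ge1$. The closed span of the $u_i$ in $C_0(K)$ restricts isometrically onto $C_0(\widetilde K)$. They form a basis of it, with partial sum projections $(P_ny)(s)=y(s|_n)$, where $s|_n$ is the largest of the nodes $t_0,\dots,t_n$ that is $\preceq s$. Summation by parts along chains shows that
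\begin{equation}\label{eq:diag}
 \text{the operator }u_i\mapsto d(t_i)u_i\text{ has norm at most }2\|d\|_{\widetilde K}.
\end{equation}

The $\theta_n$ are independent Rademacher variables. Let $\mathcal G_n$ be generated by $\theta_1,\dots,\theta_n$, and let $\mathcal G$ be generated by all of them. Put
\[
 H_0=\{\one\},\qquad H_n=\{\one_D\theta_n\colon D\text{ an atom of }\mathcal G_{n-1}\},
\]
and write $H_{\le n}$, $H_{<n}$, $H_{\ge n}$ for the corresponding unions. These functions form a copy of the Haar system that spans $L^p(\mathcal G)$, with biorthogonal functions $h^*=h/\|h\|_1$.

The errors at stage $n$ will be at most $\eta_n=100^{-n}\eta$, where $\eta>0$ is at our disposal, and constants in $O(\eta)$ depend only on $p$. Expansion in this Haar system shows that for $\varphi\in L^\infty$,
\begin{equation}\label{eq:indep}
 |\langle\varphi,g\rangle|\le\eta_n\quad(g\in H_n,\ n\ge1)\qquad\text{implies}\qquad\Bigl\|\E(\varphi\mid\mathcal G)-\int\varphi\Bigr\|_\infty\le\eta.
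\end{equation}

\section{Factorisation of the identity in $C(K,\ell^p)$ and $C(K,L^p)$}

\begin{thm}\label{thm:CK}
Let $X=\ell^p$ or $X=L^p$, where $1\le p<\infty$. If $K$ is a countable compact space of infinite height, then $C(K,X)$ has the PFP.
\end{thm}

We first reduce the problem to \emph{multiplication operators} on $C_0(K,X)$, that is, operators $f\mapsto M(\cdot)f(\cdot)$, where $M\colon K\setminus\{o\}\to\B(X)$ is bounded and strongly continuous. The first half of the next proof is Kupka's argument \cite{Ku} for Rosenthal's disjointification lemma. Cotype is used for a similar purpose in \cite{Ac2}.

\begin{lem}\label{lem:mult}
Let $X$ have finite cotype, let $T$ act on $c_0(C([0,\omega^\zeta],X))$, and let $\eps>0$. For some $\zeta$-tree $K$, the operator $T$ has a compression to $C_0(K,X)$ that is within $3\eps$ of a multiplication operator.
\end{lem}

\begin{proof}
View the space as consisting of functions on a disjoint union of copies $K_n$ of $[0,\omega^\zeta]$. If $X$ has cotype $r$, there is $C$ such that $\sum_l\|Tf_l(s)\|^r\le C$ for all $s$ and all disjointly supported $f_l$ in the unit ball.

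For $A\subset\mathbb N$, let $\nu_s(A)$ be the supremum of $\|Tf(s)\|$ over $f$ in the unit ball supported in $\bigcup_{n\in A}K_n$. It is lower semicontinuous in $s$. By (K1), there is an ultrafilter on $K_n$ all of whose members have closures of height $\zeta$. Let $\nu_n(A)$ be the limit of $\nu_s(A)$ along it. Then $\sum_l\nu_n(A_l)^r\le C$ for disjoint sets $A_l$.

We claim that some infinite $A$ satisfies $\nu_n(A\setminus\{n\})<\eps$ for all $n\in A$. If not, put $A_0=\mathbb N$. Given $A_l$, split it into infinitely many infinite sets, and let $A_{l+1}$ consist of one point from each at which the claim fails for that set. Then $\nu_n(A_l\setminus A_{l+1})\ge\eps$ for $n\in A_{l+1}$. Taking $n\in A_N$ gives $N\eps^r\le C$ for every $N$, which is absurd. For $n\in A$, the closed set
\[
 F_n=\{s\in K_n\colon\nu_s(A\setminus\{n\})\le\eps\}
\]
therefore has height $\zeta$.

Take ordinals $1\le\beta_n<\zeta$ increasing to $\zeta$, and fix $n\in A$. Let $v_j$ be the supremum of $\sum_l\|Tf_l(s)\|^r$ over $s\in F_n^{(\beta_n\cdot j)}$ and over finite disjointly supported families in the unit ball that vanish near $s$. The sequence $(v_j)$ is non-increasing, so $v_j-v_{j+1}<\eps^r$ for some $j$. Choose $s_0\in F_n^{(\beta_n\cdot(j+1))}$ and a family as above with $\sum_l\|Tf_l(s_0)\|^r>v_j-\eps^r$. Let $U_n\subset K_n$ be a clopen neighbourhood of $s_0$ on which the $f_l$ vanish and this inequality persists. Choose a copy $L_n\subset U_n\cap F_n^{(\beta_n\cdot j)}$ of $[0,\omega^{\beta_n}]$.

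Let $s\in L_n$. Any $f$ in the unit ball that is supported in $U_n$ and vanishes near $s$ may be adjoined to the family, so $\|Tf(s)\|\le\eps$. By approximation it suffices that $f(s)=0$. Put $M(s)x=T(\one_{U_n}\otimes x)(s)$. For $f$ supported in $\bigcup_{m\in A}U_m$ we obtain
\[
 \|Tf(s)-M(s)f(s)\|\le3\eps\|f\|.
\]
Now compress from $U_n$ to $L_n$ for each $n\in A$, and identify $\bigcup_{n\in A}L_n$ with a $\zeta$-tree without its root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
By (K3) and Lemma~\ref{lem:mult}, it suffices to consider a multiplication operator $M$ on $C_0(K,X)$, where $K$ is a $\zeta$-tree. We shall factor the identity of $C_0(\widetilde K,X)$, for some $\zeta$-tree $\widetilde K$, through $M$ or $I-M$ with a constant depending only on $X$.

\step{Case $X=L^p$, $1<p<\infty$}
Put $b_s=b(M(s))$ for $s\ne o$, and $b_o=0$. By (K5), after replacing $M$ by $I-M$ if necessary, there is a closed set $L_0$ with $o\in L_0^{(\zeta)}$ and $\int b_s\ge1/2$ on $L_0\setminus\{o\}$. Run the procedure of Section~\ref{sec:select} from $t_0=o$. If $n^-\ne0$, choose $t_n$ so that
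\begin{equation}\label{eq:near}
 \|(M(t_n)-M(t_{n^-}))h\|\le\eta_n\qquad(h\in H_{<n}).
\end{equation}
Then choose $\theta_n$ and $L_n$ so that:
\begin{itemize}
\item $|\langle M(t_i)h,g\rangle|\le\eta_n$ for $1\le i\le n$ and distinct $h,g\in H_{\le n}$, at least one of them in $H_n$;
\item $|\langle M(t_i)h,h\rangle-\langle b_{t_i},|h|\rangle|\le\eta_n$ for $1\le i\le n$ and $h\in H_n$;
\item $|\langle b_s,g\rangle|\le\eta_n$ for $s\in L_n$ and $g\in H_n$.
\end{itemize}
This is possible. By Lemma~\ref{lem:signs}, for a random sign of level $k\to\mathcal U$ the means of these quantities tend to zero, uniformly in $s$. Lemma~\ref{lem:thin} then applies, with the first two kinds of quantities regarded as constant functions.

By \eqref{eq:indep}, $\E(b_s\mid\mathcal G)\ge1/2-\eta$ for $s\in\widetilde K\setminus\{o\}$. Let $i^-=0$ and $s\in\widetilde K\cap[t_i]$. If $h,g\in H_{\le n}$ and $n\ge i$, then \eqref{eq:near} gives $|\langle(M(s)-M(s|_n))h,g\rangle|\le\eta_n$. Let $X_i$ be the closed span of $H_{\ge i}$, and let $M_i(s)$ be $M(s)|_{X_i}$ followed by the natural projection onto $X_i$, which has norm at most $2$. Summing the errors, we see that $M_i(s)$ is within $O(\eta)$ of a diagonal operator with entries at least $1/2-\eta$.

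The Haar system is unconditional. So for small $\eta$, the inverses $M_i(s)^{-1}$ exist, are bounded in terms of $p$ alone, and are consequently strongly continuous in $s$. Each $X_i$ contains a contractively complemented isometric copy of $L^p$, namely $\theta_iL^p(\sigma(\theta_{i+1},\theta_{i+2},\dots))$. Taking the $c_0$-sum over $i$ gives the required factorisation.

\step{Case $X=\ell^p$, $1\le p<\infty$}
Pass to a subsequence $(e_k)$ of the unit vectors such that $M(s)e_k$ converges coordinatewise for every $s$. Put $x_k=e_{2k}-e_{2k+1}$ and $x_k^*=e_{2k}^*$. Then $\langle M(s)x_k,x_l^*\rangle\to0$ when one of $k,l$ tends to infinity and the other is fixed. Along a further subsequence, $b_s=\lim_k\langle M(s)x_k,x_k^*\rangle$ exists for all $s\ne o$. By (K5) we may assume that $b_s\ge1/2$.

Now repeat the previous argument with $H_n=\{x_{k_n}\}$, choosing in the second move an integer $k_n$ in place of a sign. We take it so large that for $s=t_1,\dots,t_n$ the new off-diagonal entries of $M(s)$ are at most $\eta_n$ in modulus, and the new diagonal entry is within $\eta_n$ of $b_s$. No shrinking is needed.

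\step{Case $X=L^1$}
As in Kalton's work \cite{Ka}, represent $M(s)$ by a bounded weak* measurable family of measures on $\Delta$:
\[
 M(s)^*\varphi(x)=\int\varphi\,\mathrm d\mu_x^s\qquad(\varphi\in C(\Delta)).
\]
Put $g_s(x)=\mu^s_x(\{x\})$ and, for a cylinder $I$, put $w_{s,I}(x)=\one_I(x)|\mu_x^s|(I\setminus\{x\})$. For cylinders $I,J$, the integral $\int_I|\mu_x^s|(J)\,\mathrm dx$ is the supremum of $\sum_l\|\one_IM(s)^*\one_{J_l}\|_1$ over finite partitions of $J$ into cylinders. It is thus lower semicontinuous in $s$. So is $\int w_{s,I}$, being a countable sum of such integrals. By (K5) we may assume that $v(s)=\int w_{s,\Delta}$ oscillates by less than $\eta$ on $K\setminus\{o\}$.

Fix $s_0\in K^{(\xi)}\setminus\{o\}$, $\xi\ge1$, and choose a level $k$ with $\sum_{|I|=2^{-k}}\int w_{s_0,I}<\eta$. For cylinders of this level, the function
\[
 v(s)-\sum_I\int w_{s,I}=\sum_{I\ne J}\int_I|\mu_x^s|(J)\,\mathrm dx
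\]
is lower semicontinuous. Hence $\sum_I\int w_{s,I}<2\eta$ near $s_0$. By (K1), for some $I$ the closed set $L_0=\{s\in[s_0]\colon\int w_{s,I}\le2\eta|I|\}$ satisfies $s_0\in L_0^{(\xi)}$.

Run the procedure of Section~\ref{sec:select} from $t_0=s_0$, with $I$ and its normalised measure in place of $\Delta$. By Lemmas~\ref{lem:signs} and~\ref{lem:thin}, we can ensure the hypothesis of \eqref{eq:indep} for $g_s$ and $w_{s,I}$, for all $s\in\widetilde K$. Thus, on $I$,
\[
 \E(w_{s,I}\mid\mathcal G)\le3\eta,\qquad|\E(g_s\mid\mathcal G)-c(s)|\le\eta,
\]
where $c(s)$ is a scalar. For step functions $\varphi$ supported in $I$ we have $|M(s)^*\varphi-g_s\varphi|\le w_{s,I}\|\varphi\|_\infty$ on $I$. So the compression of $M(s)$ to $L^1(I,\mathcal G)$ is within $4\eta$ of the scalar $c(s)$. By strong continuity, it is within $13\eta$ of $c(s_0)$ on a clopen neighbourhood of $s_0$ in $\widetilde K$. This neighbourhood has height $\xi$.

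Carry this out for a sequence of points $s_0$ in the cones of distinct immediate successors of $o$, with $\xi$ increasing to $\zeta$. Along a subsequence the scalars $c(s_0)$ are all at least $1/2$ or all at most $1/2$. Taking $\eta=1/52$ gives a factorisation with constant $4$.
\end{proof}

\section{Factorisation of the identity in $L^p(C(K))$}

Throughout this section $1<p<\infty$.

\begin{thm}\label{thm:LC}
If $K$ is a countable compact space of infinite height, then $L^p(C(K))$ has the PFP.
\end{thm}

\begin{cor}\label{cor:LC}
If $K$ is an uncountable compact metric space, then $L^p(C(K))$ has the PFP.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:LC}]
We use a boundedness argument in the manner of Bourgain \cite{Bo2}. By (K3), let $T$ act on $Z=L^p(C(\Delta))$. In the metric $\sum_n3^{-n}|s_n-t_n|$, each $s\in\Delta$ has a unique nearest point $\rho_L(s)$ in each non-empty closed set $L$. Hence $(L,s)\mapsto\rho_L(s)$ is continuous for the Hausdorff metric. The projection $P_Lf(x)=f(x)\circ\rho_L$ has range isometric to $L^p(C(L))$ and depends strongly continuously on $L$.

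By Theorem~\ref{thm:LC}, $P_L$ factors through $T$ or $I_Z-T$ whenever $L$ is countable and of infinite height. We may therefore assume that, for some $C$, the family
\[
 \{L\colon P_L=ATB\text{ for some }A,B\in\B(Z)\text{ of norm at most }C\}
\]
contains countable sets of arbitrarily large countable height. This family is the projection of a closed subset of a Polish space, so it is analytic. Heights are bounded below $\omega_1$ on every analytic family of countable compact sets \cite[34.18 and 35.23]{Ke}. Thus the family has an uncountable member $L$, and $P_LZ\cong Z$ by (K3).
\end{proof}

\subsection{Reduction to Haar multipliers}
A \emph{Haar multiplier} is a linear map on $Y$-valued step functions of the form $h\otimes y\mapsto h\otimes S_hy$, where $h$ runs through the Haar system and $S_h\in\B(Y)$. If $K$ is a tree, we call an operator $T$ on $L^p(C(K))$ or $L^p(C_0(K))$ \emph{conical} if $T(f\otimes u_t)$ always vanishes outside $\Delta\times[t]$.

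\begin{lem}\label{lem:conical}
Let $K$ be a $\zeta$-tree, let $T$ act on $L^p(C_0(K))$, and let $\eps>0$. For some $\zeta$-tree $\widetilde K$, the operator $T$ has a compression to $L^p(C_0(\widetilde K))$ that is within $\eps$ of a conical Haar multiplier.
\end{lem}

\begin{proof}
Define operators on $L^p$ by $T_{t,s}f=T(f\otimes u_t)(\cdot,s)$ for $t\ne o$, and $T_{o,s}=0$. Put $b_{t,s}=b(T_{t,s})$. Since $b$ is a linear contraction, for each $s$ we have
\begin{equation}\label{eq:l1}
 \sum_t|b_{t,s}|\le\|T\|\quad\text{a.e.,}
\end{equation}
whenever $t$ runs through finitely many nodes with disjoint cones.

\step{Step 1: the selection}
Run the procedure of Section~\ref{sec:select} from $t_0=o$, and write
\[
 e(h,i;g,j)=\langle T(h\otimes u_i),g\otimes u_j^*\rangle .
\]
In the first move of stage $n$ we arrange that, for $h,g\in H_{<n}$ and $1\le i<n$:
\begin{enumerate}[(a)]
\item $e(h,n;g,i)$, $e(h,i;g,n)$ and $\langle T_{t_n,t_{n^-}}h,g\rangle$ have modulus at most $\eta_n$;
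\item $\|s\mapsto\langle b_{t_n,s},g\rangle\|_{L_n\setminus[t_n]}\le\eta_n$.
\end{enumerate}
Along a sequence of admissible nodes $t\to t_{n^-}$ with disjoint cones, $u_t$ is weakly null and $\delta_t-\delta_{t_{n^-}}$ is weak* null. So almost all of them satisfy (a). Take $N$ such candidates and remove their cones from $L_{n-1}$. Apply Lemma~\ref{lem:thin} to the remaining set, the nodes $t_0,\dots,t_{n-1}$, and a uniformly chosen candidate. By \eqref{eq:l1} we may take $\delta=2^n(1+\|T\|)/N$. For large $N$ this yields a candidate $t_n$ and a closed set on which (b) holds. To that set we add back $L_{n-1}\cap[t_n]$.

In the second move we arrange that, for $0\le i,j\le n$:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item for distinct $h,g\in H_{\le n}$, at least one of them in $H_n$,
\[
 |\langle T_{t_i,t_j}h,g\rangle|\le\eta_n,\qquad\|t\mapsto\langle T_{t,t}h,g\rangle\|_{L_n}\le\eta_n;
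\]
\item $|\langle T_{t_i,t_j}h,h\rangle-\langle b_{t_i,t_j},|h|\rangle|\le\eta_n$ for $h\in H_n$;
\item $\|s\mapsto\langle b_{t_i,s},g\rangle\|_{L_n}\le\eta_n$ for $g\in H_n$.
\end{enumerate}
By Lemma~\ref{lem:signs}, used with $p$ and with $p'$, the mean moduli of these finitely many numbers and functions tend uniformly to zero for a random sign of level $k\to\mathcal U$. So Lemma~\ref{lem:thin} applies again.

\step{Step 2: diagonalisation in the Haar variable}
The compression of $T$ to $L^p(\mathcal G,C_0(\widetilde K))$ has the matrix $e$. Let $h\in H_m$, $g\in H_n$ and $N=\max(i,j,m,n)$. By (a), (c) and (d), the entry $e(h,i;g,j)$ is within $2\eta_N$ of
\[
 \begin{cases}
 \langle T_{t_i,t_i}h,g\rangle&\text{if }i=j>\max(m,n),\\
 \langle b_{t_i,t_j}-b_{t_i,t_{j^-}},|h|\rangle&\text{if }h=g\text{ and }i,j\le n,\\
 0&\text{otherwise.}
 \end{cases}
\]
For each $N$ there are at most $N^24^N$ entries, and the associated rank-one operators $\langle\cdot,h^*\otimes u_i^*\rangle\,g^*\otimes u_j$ have norm at most $2\cdot4^N$. Replacing $e$ by the displayed matrix thus changes the operator by $O(\eta)$.

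For $h\ne g$, the block from $h$ to $g$ is now the diagonal operator with entries $\langle T_{t_i,t_i}h,g\rangle$, composed with $I-P_{\max(m,n)}$. By (c) and \eqref{eq:diag}, its norm is at most $4\eta_{\max(m,n)}$. Deleting all these blocks costs a further $O(\eta)$ and leaves a Haar multiplier $S$. For $h\in H_n$, the vector $S(h\otimes u_i)$ is a multiple of $h\otimes u_i$ if $i>n$, whereas
\[
 S(h\otimes u_i)(\cdot,s)=h\cdot\E(b_{t_i,s|_n}\mid\mathcal G_{n-1})\qquad(i\le n).
\]

\step{Step 3: removing the part outside the cones}
Put $R_if=(1-u_i)S(f\otimes u_i)$. Let $f$ be a $\mathcal G$-measurable step function, with martingale differences $d_n$ and maximal function $f^\star$ relative to $(\mathcal G_n)$. For $s\notin[t_i]$, expanding the conditional expectations gives
\[
 R_if(\cdot,s)=\sum_{m\ge0}\ \sum_{g\in H_m}g^*\sum_{n\ge\max(i,m+1)}\langle b_{t_i,s|_n},g\rangle\,d_n .
\]
The nodes $s|_n$ form a non-decreasing chain in $\widetilde K\setminus[t_i]$. Summing by parts, we bound the inner sum by $3\eta_{\max(i,m)}f^\star$, using (b) if $m<i$ and (e) if $m\ge i$. This bound does not depend on $s$. By Doob's inequality,
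\[
 \|R_i\|\le3p'\sum_{m\ge0}2^m\eta_{\max(i,m)}=O(50^{-i}\eta).
\]
Hence $S-\sum_iR_i(I\otimes u_i^*)$ is a conical Haar multiplier within $O(\eta)$ of the compression.
\end{proof}

\subsection{Reduction to scalar functions}
The next lemma turns a weak estimate into an $L^p$-estimate. Its proof uses the good-$\lambda$ method of Burkholder and Gundy; see \cite{Bu}.

\begin{lem}\label{lem:upgrade}
Let $S$ be a $Y$-valued Haar multiplier that vanishes on constants and satisfies $\|Sf\|_1\le\delta^2\|f\|_\infty$. Then there is a set $A$ with $|A|\ge1-\delta$ such that $\|\one_ASf\|_p\le C_p\delta\|f\|_p$ for all step functions $f$.
\end{lem}

\begin{proof}
An \emph{atom on $I$} is a step function of mean zero supported in the cylinder $I$. The map $S$ sends atoms on $I$ to atoms on $I$. Call $I$ \emph{bad} if $\|Sf\|_1>\delta|I|\|f\|_\infty$ for some atom on $I$. Adding normalised witnesses on disjoint bad cylinders shows that the union of all bad cylinders has measure at most $\delta$. Let $A$ be its complement.

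Let $S'f=\delta^{-1}S\bar f$, where $\bar f$ arises by averaging $f$ over each maximal bad cylinder. Then $S'$ is a Haar multiplier, $\delta\one_AS'=\one_AS$, and
\begin{equation}\label{eq:atoms}
 \|S'f\|_1\le|I|\|f\|_\infty\qquad\text{for every $I$ and every atom $f$ on $I$.}
\end{equation}
In particular, the operators $S'_h$ are contractions.

Put $g=S'f$. Let $(f_n)$ and $(g_n)$ be the martingales of $f$ and $g$ relative to $(\mathcal F_n)$, and let $f^\star,g^\star$ be their maximal functions. Note that $\|f_{n+1}-f_n\|_Y$ is $\mathcal F_n$-measurable. For $c=3^{-p}/4$ and $\lambda>0$ define stopping times
\begin{align*}
 \mu&=\inf\{n\colon\|g_n\|_Y>\lambda\},\\
 \nu&=\inf\{n\colon\|g_n\|_Y>3\lambda\text{ or }\|f_n\|_Y+\|f_{n+1}-f_n\|_Y>c\lambda\}.
\end{align*}
The function $f_\nu-f_{\mu\wedge\nu}$ is bounded by $2c\lambda$, and is a sum of atoms on disjoint cylinders contained in $\{g^\star>\lambda\}$. Its image under $S'$ is $g_\nu-g_{\mu\wedge\nu}$. Where $g^\star>3\lambda$ and $3f^\star\le c\lambda$, we have $\mu\le\nu$, $\|g_\nu\|_Y>3\lambda$ and $\|g_\mu\|_Y\le2\lambda$. By \eqref{eq:atoms} and Chebyshev's inequality,
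\[
 |\{g^\star>3\lambda,\ 3f^\star\le c\lambda\}|\le2c\,|\{g^\star>\lambda\}|.
\]
Integration against $p\lambda^{p-1}\mathrm d\lambda$ gives $\|g^\star\|_p^p\le2(9/c)^p\|f^\star\|_p^p$. Now apply Doob's inequality.
\end{proof}

\begin{lem}\label{lem:scalar}
For $C,\eps>0$ there is $N\in\mathbb N$ with the following property. Let $\beta\ge1$, let $L$ be a tree with $\hgt L\ge(1+\beta)\cdot N$, and let $T$ be a conical Haar multiplier on $L^p(C(L))$ with $\|T\|\le C$. Then there are a set $A$ with $|A|>1-\eps$, an integer $k$, an $\mathcal F_k$-measurable real function $m$, and $\mathcal F_k$-measurable families of contractions
\[
 B_x\colon C[0,\omega^\beta]\to C(L),\qquad Q_x\colon C(L)\to C[0,\omega^\beta],\qquad Q_xB_x=I,
\]
such that, with $B$ and $Q$ acting pointwise,
\[
 \|\one_A(QTBf-mf)\|_p\le\eps\|f\|_p\qquad\text{whenever }\E(f\mid\mathcal F_k)=0.
\]
\end{lem}

\begin{proof}
Put $r=\max(p,2)$. Since $L^p$ is uniformly convex of power type $r$, there is $c>0$ with
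\begin{equation}\label{eq:uc}
 \|\varphi\|_p^r+c\|\psi\|_p^r\le\max_\pm\|\varphi\pm\psi\|_p^r .
\end{equation}
Let $\delta>0$ be small in terms of $\eps$ and $p$, and choose $N>C^r/(c\delta^r)$.

\step{Step 1: an extremal section}
A \emph{section} is a step function $\sigma\colon\Delta\to L$; we write $f_\sigma(x)=f(x,\sigma(x))$. Let $L_j=L^{((1+\beta)\cdot j)}$. Let $v_j$ be the supremum of $\|(Tf)_\sigma\|_p^r$ over sections with values in $L_j$ and step functions with $\|f\|_\infty\le1$ and $f_\sigma=0$. As $C^r\ge v_0\ge\dots\ge v_N\ge0$, some $j<N$ satisfies $v_j-v_{j+1}<c\delta^r$. Choose $\sigma_0$ and $f_0$ as in the definition of $v_{j+1}$ with
\[
 \|(Tf_0)_{\sigma_0}\|_p^r>v_j-c\delta^r.
\]
After a small perturbation, $f_0(x)$ vanishes on a clopen neighbourhood $U_x$ of $\sigma_0(x)$, where $x\mapsto U_x$ is a step function. Since $Tf_0$ is a step function, we may shrink the $U_x$ so that the inequality persists for every section with $\sigma(x)\in U_x$. Put $U=\{(x,s)\colon s\in U_x\}$. Applying \eqref{eq:uc} and the definition of $v_j$ to $f_0\pm f$, we obtain
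\begin{equation}\label{eq:section}
 \|(Tf)_\sigma\|_p\le\delta\|f\|_\infty
\end{equation}
whenever $\sigma(x)\in U_x\cap L_j$ for all $x$, and $f$ is a step function supported in $U$ with $f_\sigma=0$.

\step{Step 2: a weak estimate}
Let $u=\one_U$ and $m=(Tu)_{\sigma_0}$. Choose $k$ so that $\sigma_0$, $u$ and $Tu$ are $\mathcal F_k$-measurable. Since $\sigma_0(x)\in(L_j^{(1)})^{(\beta)}$, there is an $\mathcal F_k$-measurable family of copies $\Lambda_x\subset U_x\cap L_j^{(1)}$ of $[0,\omega^\beta]$ on which $|Tu(x,\cdot)-m(x)|\le\delta$. Let $B_x,Q_x$ compress from $U_x$ to $\Lambda_x$.

Take a step function $f$ supported in $U$ with $\|f\|_\infty\le1$, and a section with $\sigma(x)\in\Lambda_x$. Partition $\Delta$ into cylinders $I$ on which $f$, $\sigma$ and $U_x$ are constant. The points $\sigma(I)$ are not isolated in $L_j$. So there are $s_I\in L_j$, arbitrarily close to $\sigma(I)$, whose cones are pairwise disjoint and satisfy $I\times[s_I]\subset U$. Let $\tau$ be the section with values $s_I$, and put $a=f_\tau$ and $w=\sum_I\one_I\otimes u_{s_I}$. As $T$ is conical, $(T(aw))_\tau=a(Tw)_\tau$. Therefore
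\[
 (Tf)_\tau-a(Tu)_\tau=(T(f-aw))_\tau-a(T(u-w))_\tau .
\]
By \eqref{eq:section}, the right-hand side has norm at most $3\delta$. Letting $s_I\to\sigma(I)$ gives $\|(Tf-mf)_\sigma\|_p\le4\delta$.

We may choose $\sigma(x)$ to maximise $|Tf-mf|(x,\cdot)$ on $\Lambda_x$. It follows that the Haar multiplier
\[
 Sf=(QTB-m)\bigl(f-\E(f\mid\mathcal F_k)\bigr)
\]
satisfies $\|Sf\|_1\le8\delta\|f\|_\infty$. Lemma~\ref{lem:upgrade} completes the proof.
\end{proof}

\subsection{Factorisation of the identity}

\begin{proof}[Proof of Theorem~\ref{thm:LC}]
Let $\eps=1/20$. By (K3) and Lemma~\ref{lem:conical}, the given operator has a compression to $L^p(C_0(K))$, for a $\zeta$-tree $K$, that is within $\eps$ of a conical Haar multiplier $T$.

Take $1\le\beta_n<\zeta$ increasing to $\zeta$, and put $Y_n=C[0,\omega^{\beta_n}]$ and $Y=(\bigoplus_nY_n)_{c_0}\cong C_0(K)$. The operator $T$ acts separately on the cones of the immediate successors of $o$. Choose distinct such cones $K_n$, high enough for Lemma~\ref{lem:scalar} to apply with $\beta_n$ and $2^{-n}\eps$. We obtain $A_n$, $k_n$, $m_n$, $B^n$ and $Q^n$. Increasing the $k_n$, we may assume that $k_{n+1}\ge k_n+2$.

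Let $r_n(x)=x_{k_n+1}$, and let $\mathcal H$ be the atomless $\sigma$-algebra generated by all the remaining coordinates. Then $\E(r_nf\mid\mathcal F_{k_n})=0$ for every $\mathcal H$-measurable $f$.

Passing to $I-T$ replaces $m_n$ by $1-m_n$. We may thus assume that the set of $x\in\bigcap_nA_n$ with $m_n(x)\ge1/2$ for infinitely many $n$ has measure greater than $1/3$. Choose successive finite intervals $F_1<F_2<\cdots$ in $\mathbb N$ such that
\[
 A=\Bigl\{x\in\bigcap_nA_n\colon\text{for each $i$ there is $n\in F_i$ with }m_n(x)\ge\tfrac12\Bigr\}
\]
has measure at least $1/4$. Let $n(x,i)$ be the least such $n$. For $n\in F_i$ we have $n\ge i$, so there are contractions $j_n\colon Y_i\to Y_n$ and $q_n\colon Y_n\to Y_i$ with $q_nj_n=I_{Y_i}$.

Define $B\colon L^p(\mathcal H,Y)\to L^p(C_0(K))$ and $R\colon L^p(C_0(K))\to L^p(Y)$ by
\begin{align*}
 B(f_i)_i&=\sum_i\sum_{n\in F_i}B^n(r_nj_nf_i),\\
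 (Rz)_i(x)&=\frac{r_n(x)}{m_n(x)}\,q_nQ_x^n\bigl(z(x)|_{K_n}\bigr)\qquad(x\in A,\ n=n(x,i)),
\end{align*}
with $Rz=0$ outside $A$. Then $\|B\|\le1$, $\|R\|\le2$, and
\[
 \|RTBf-\one_Af\|_p\le2\sum_n2^{-n}\eps\|f\|_p=2\eps\|f\|_p.
\]
The function $\varphi=\E(\one_A\mid\mathcal H)$ is at least $1/4$ on some $D\in\mathcal H$ of positive measure. Put $R'z=\one_D\varphi^{-1}\E(Rz\mid\mathcal H)$. Then $\|R'\|\le8$, and $R'TB$ is within $8\eps$ of the identity on $L^p(D,\mathcal H,Y)\cong L^p(C_0(K))$.

Replacing $T$ by the original compression increases the error to at most $16\eps<1$. The resulting operator is invertible, which gives the required factorisation.
\end{proof}

\end{document}
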